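\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\mi}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}

\title[Vlasov-Fokker-Planck equation with local alignment]{A short proof of global existence and decay for the Vlasov-Fokker-Planck equation with local alignment forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
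We give a short proof of Choi's theorem on the global existence, uniqueness, and algebraic decay of classical solutions near the Maxwellian for the Vlasov-Fokker-Planck equation with local alignment forces in the whole space. The entire nonlinearity is a single velocity divergence which carries neither mass nor momentum. The theorem therefore follows from estimates for one linear equation and one contraction argument on the whole time axis. The linear hypocoercivity comes from the commutation relation between $\nabla_v$ and $v$, without macroscopic equations. The proof applies to every integer Sobolev index $s>d/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq_F}
\pa_tF+v\cdot\nabla_xF+\nabla_v\cdot((u_F-v)F)=\Delta_vF,\qquad F|_{t=0}=F_0,
\end{equation}
for a particle density $F(x,v,t)\ge0$ on $\R^d\times\R^d\times[0,\infty)$, with local mean velocity
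\[
u_F:=\frac{\int_{\R^d}vF\,dv}{\int_{\R^d}F\,dv}.
\]
Our aim is to simplify the proof of the stability theorem for this equation obtained by Choi \cite{Choi}.

Equation \eqref{eq_F} arises from the flocking model of Motsch and Tadmor \cite{MT} when noise is added and the range of communication shrinks to zero. Weak solutions of kinetic flocking models with local alignment were constructed in \cite{KMT}. The near-equilibrium theory in \cite{Choi} adapts the macro-micro energy method which Duan, Fornasier, and Toscani \cite{DFT} used for the Cucker-Smale interaction. For related nonlinear Fokker-Planck equations near equilibrium, see \cite{LWY,LY}. A quantum model was recently treated by the macro-micro energy method in \cite{CHH}.

Let $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and write $F=M+\sqrt Mf$. We set
\[
a:=\int_{\R^d}\sqrt Mf\,dv,\quad b:=\int_{\R^d}v\sqrt Mf\,dv,\quad A:=\nabla_v+\frac v2,\quad A^*:=-\nabla_v+\frac v2 .
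\]
Then \eqref{eq_F} reads
\begin{equation}\label{eq_f}
\pa_tf+v\cdot\nabla_xf+A^*\cdot Af=u_F\cdot A^*(\sqrt M+f),\qquad u_F=\frac b{1+a},\qquad f|_{t=0}=f_0.
\end{equation}

The following notation is used throughout. The inner product and norm of $L^2_v$ are $\lal\cdot,\cdot\ral$ and $|\cdot|_2$. We use the orthogonal projections
\[
\bP_0f:=a\sqrt M,\qquad\bP_1f:=b\cdot v\sqrt M,\qquad\bP:=\bP_0+\bP_1,\qquad\bQ:=\bI-\bP.
\]
As in \cite{Choi}, $|f|_\mu^2:=\int(|\nabla_vf|^2+(1+|v|^2)|f|^2)\,dv$ and $\|f\|_\mu^2:=\int|f|_\mu^2\,dx$. With $\pa^\alpha$ denoting derivatives in $(x,v)$, we put
\[
H:=H^s(\R^d\times\R^d),\qquad(f,w)_H:=\sum_{|\alpha|\le s}(\pa^\alpha f,\pa^\alpha w)_{L^2},\qquad\|f\|_V^2:=\sum_{|\alpha|\le s}\|\pa^\alpha f\|_\mu^2,
\]
and $V:=\{f\in H:\|f\|_V<\infty\}$, $H_0:=L^2_v(H^s_x)$. The Fourier transform in $x$ is $\wh f(\xi,v)$, the one in $(x,v)$ is $\mathcal Ff(\xi,\eta)$, and $\lal\xi\ral:=(1+|\xi|^2)^{1/2}$. Constants $c,C>0$ depend only on $d$ and $s$. A \emph{solution} on $[0,T]$ is a function $f\in\cC([0,T];H)$ with $1+a>0$ which satisfies \eqref{eq_f} in the sense of distributions.

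\begin{theorem}\label{thm_main}
Let $d\ge3$, and let $s>d/2$ be an integer. There are $\epsilon_0,c_1,c_2,C>0$, depending only on $d$ and $s$, with the following property. If $M+\sqrt Mf_0\ge0$ and $\|f_0\|_{H^s}\le\epsilon_0$, then \eqref{eq_f} has a unique global solution $f\in\cC([0,\infty);H^s(\R^d\times\R^d))$. This solution is $\cC^\infty$ for $t>0$, hence classical. It satisfies $M+\sqrt Mf\ge0$ and, for all $t\ge0$,
\begin{equation}\label{main_energy}
\|f(t)\|_{H^s}^2+c_1\int_0^t\Big(\|\nabla_x(a,b)\|_{H^{s-1}}^2+\sum_{|\alpha|\le s}\|\pa^\alpha\{\bI-\bP\}f\|_\mu^2\Big)d\tau\le c_2\|f_0\|_{H^s}^2.
\end{equation}
If in addition $f_0\in L^2_v(L^1_x)$, then
\begin{equation}\label{main_decay}
\|f(t)\|_{H^s}\le C\big(\|f_0\|_{H^s}+\|f_0\|_{L^2_v(L^1_x)}\big)(1+t)^{-d/4},\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Choi}, where $s\ge2[d/2]+2$. The norm of $f_0$ in $L^2_v(L^1_x)$ need not be small, and uniqueness holds among all solutions as defined above. In \cite{Choi}, solutions of class $\cC([0,\infty);H^s)$ are called classical. The short Appendix \ref{app} justifies this term in the pointwise sense and is not used elsewhere.
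\end{remark}

The proof in \cite{Choi} consists of a local existence theory, nonlinear energy estimates with a hierarchy in the number of velocity derivatives, a system of moment equations, and a continuation argument. For the decay, the moment equations are analyzed again in Fourier variables, the nonlinearity is split into two parts, and a superlinear inequality is closed. We replace these steps with three observations.
\begin{enumerate}
\item The whole nonlinearity equals $A^*\cdot(u_F\{\bI-\bP_0\}f)$, and $\bP$ annihilates it. It can thus be treated as a source which is square integrable in time. One contraction gives the global solution, and the decay follows from a linear inequality.
\item The compression of $-\mi\xi\cdot\nabla_v$ to Hermite functions of degree at most two yields the dissipation of $a$ and $b$ at once. One inequality at fixed frequency then serves for both \eqref{main_energy} and \eqref{main_decay}.
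\item One G{\aa}rding inequality in $H^s$ controls all velocity derivatives. It also provides the solutions of the linear problem.
\end{enumerate}

These observations build on earlier ideas. Splitting a force term $E\cdot A^*f$ into $A^*\cdot(E\{\bI-\bP_0\}f)$ and $aE\cdot v\sqrt M$, and estimating the first part frequency by frequency, goes back to Carrillo, Duan, and Moussa \cite{CDM}. Duan, Li, Ni, and Zhang \cite{DLNZ} recently used this for a prescribed force. The point here is that for $E=u_F$ the second part cancels exactly against the nonlinear part of $u_F\cdot v\sqrt M$. Finite-rank compensating functions are due to Kawashima \cite{Kawa}; see also \cite{Duan}, and \cite{AAC} for constructions in the Hermite basis. Ours is a compression of the mixed term $(\nabla_xf,\nabla_vf)$ of \cite{Herau,MN,Villani}. Obtaining global solutions by a contraction around the linearized flow is the classical scheme of Ukai \cite{Ukai}. No estimate from these papers or from \cite{Choi} is assumed below.

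Section \ref{sec_pre} rewrites the equation and collects three technical lemmas. Section \ref{sec_lin} treats the linearized problem, and Section \ref{sec_proof} proves Theorem \ref{thm_main}.

\section{Preliminaries}\label{sec_pre}

\subsection{Reformulation of the equation}
The operator $A^*\cdot A=-\Delta_v+|v|^2/4-d/2$ is the harmonic oscillator. It has eigenvalue $n$ on the Hermite functions of degree $n$, and $\bP_0,\bP_1$ are the projections onto its first two eigenspaces. Hence $\cL:=A^*\cdot A-\bP_1$ satisfies
\begin{equation}\label{coer}
\cL=\cL\bQ=\bQ\cL,\qquad\lal\cL\phi,\phi\ral=|A\bQ\phi|_2^2\ge2|\bQ\phi|_2^2.
\end{equation}
Since $(1+a)u_F=b$ and $A^*\sqrt M=v\sqrt M$, we have
\[
u_F\cdot A^*(\sqrt M+f)=(1+a)u_F\cdot A^*\sqrt M+u_F\cdot A^*(f-a\sqrt M)=\bP_1f+A^*\cdot\big(u_F\{\bI-\bP_0\}f\big).
\]
Thus \eqref{eq_f} is equivalent to
\begin{equation}\label{eq_new}
\pa_tf+\cT f=A^*\cdot G(f),\qquad\cT:=v\cdot\nabla_x+\cL,\qquad G(f):=\frac b{1+a}\{\bI-\bP_0\}f.
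\end{equation}
Clearly $\bP_0G(f)=0$. Moreover, $A\sqrt M=0$ and $A_i(v_j\sqrt M)=\delta_{ij}\sqrt M$, so for any vector field $g$,
\begin{equation}\label{micro}
\bP_0g=0\quad\Longrightarrow\quad\bP(A^*\cdot g)=0.
\end{equation}

\subsection{Technical lemmas}
The projections $\bP_0,\bP_1$ are bounded on $H$ and on $V$, and $\|(a,b)\|_{H^s}\le C\|f\|_H$. For the decay estimate we use the norm
\[
\|f\|_Z:=\|f\|_H+\operatorname*{ess\,sup}_{\xi}|\wh f(\xi)|_2\le\|f\|_H+C\|f\|_{L^2_v(L^1_x)}.
\]
The first lemma contains all the nonlinear estimates.

\begin{lemma}\label{lem_G}
There is $\epsilon_1>0$ such that, if $\|f\|_H,\|\tilde f\|_H\le\epsilon_1$, then $|a|\le1/2$ and
\begin{align}
\|G(f)-G(\tilde f)\|_H&\le C\big(\|\nabla_x(b-\tilde b)\|_{H^{s-1}}\|f\|_H+\|\nabla_x\tilde b\|_{H^{s-1}}\|f-\tilde f\|_H\big),\label{G_lip}\\
\|G(f)\|_Z&\le C\|f\|_H^2.\label{G_Z}
\end{align}
Here $\tilde a,\tilde b$ are the moments of $\tilde f$.
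\end{lemma}

\begin{proof}
Let $m=m(x)\in H^s$ and $w\in H$. The weight $\omega(\xi,\eta):=(1+|\xi|^2+|\eta|^2)^{1/2}$ satisfies $\omega(\xi,\eta)^s\le C\omega(\xi-\zeta,\eta)^s+C|\zeta|^s$. Young's convolution inequality in $\xi$ therefore gives
\begin{equation}\label{prod}
\|mw\|_H\le C\|\wh m\|_{L^1}\|w\|_H+C\big\||\xi|^s\wh m\big\|_{L^2}\int_{\R^d}|\wh w(\xi)|_2\,d\xi\le C\|\nabla_xm\|_{H^{s-1}}\|w\|_H.
\end{equation}
The last step is the Cauchy-Schwarz inequality: both $|\xi|^{-1}\lal\xi\ral^{1-s}$ and $\lal\xi\ral^{-s}$ lie in $L^2(\R^d)$, because $d\ge3$ and $s>d/2$.

Take $\epsilon_1$ so small that $|a|\le1/2$ and multiplication by $a$ has norm at most $1/2$ on $H$. By the Neumann series, multiplication by $(1+a)^{-1}$ has norm at most $2$. The same holds for $\tilde a$. With $f^\circ:=\{\bI-\bP_0\}f$, we have
\[
G(f)-G(\tilde f)=\frac{(b-\tilde b)f^\circ}{1+a}+\frac{\tilde b\,(f-\tilde f)^\circ}{1+a}-\frac{\tilde b\,(a-\tilde a)\tilde f^\circ}{(1+a)(1+\tilde a)},
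\]
so \eqref{prod} yields \eqref{G_lip}. Taking $\tilde f=0$ and using $\|G(f)\|_{L^2_v(L^1_x)}\le2\|b\|_{L^2}\|f\|_{L^2}$, we obtain \eqref{G_Z}.
\end{proof}

For $R\ge1$, let $J_R$ be the Fourier projection onto $\{|\xi|\le R\}$, and set $H_R:=J_RH$, $V_R:=J_RV$. The projection $J_R$ commutes with $\cT$, $A^*$, $\bP_0$, and $\bP_1$. After one integration by parts in $v$, the pairing $(\cT w,\psi)_H$ is a bounded bilinear form on $V_R$, and $(A^*\cdot g,w)_H$ is defined for $g\in H^d$ and $w\in V$.

\begin{lemma}\label{lem_gar}
For $w\in V_R$ and $g\in H^d$, with $C$ independent of $R$,
\[
(\cT w,w)_H\ge\frac18\|w\|_V^2-C\|w\|_{H_0}^2,\qquad|(A^*\cdot g,w)_H|\le C\|g\|_H\|w\|_V.
\]
\end{lemma}

\begin{proof}
Let $|\alpha|\le s$. By the Leibniz rule,
\[
|[\pa^\alpha,v\cdot\nabla_x]w|+|[\pa^\alpha,|v|^2]w|\le C(1+|v|)\sum_{|\beta|\le s}|\pa^\beta w|.
\]
We pair with $\pa^\alpha w$ and place the factor $1+|v|$ on $\pa^\alpha w$. Since $v\cdot\nabla_x$ is skew-symmetric in $L^2$ and $\bP_1$ is bounded on $H$, summing over $\alpha$ gives
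\[
(\cT w,w)_H\ge\frac14\|w\|_V^2-C\|w\|_H\|w\|_V.
\]
Splitting $\mathcal Fw$ at $|\eta|=1/\delta$ shows that $\|w\|_H\le\delta\|w\|_V+C_\delta\|w\|_{H_0}$ for every $\delta>0$. A small $\delta$ gives the first inequality. The second follows from $(A^*\cdot\pa^\alpha g,\pa^\alpha w)_{L^2}=(\pa^\alpha g,A\pa^\alpha w)_{L^2}$ and $\|[\pa^\alpha,A^*_j]g_j\|_{L^2}\le C\|g\|_H$.
\end{proof}

Finally, we recall the theorem of J.-L. Lions \cite[Theorem 10.9]{Brezis} and the accompanying chain rule \cite[Chapter III, Lemma 1.2]{Temam}.

\begin{lemma}\label{lem_lions}
Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be separable Hilbert spaces with dense continuous embeddings. Let $B:\mathcal V\to\mathcal V'$ be bounded and linear, with $\lal Bw,w\ral\ge\lambda\|w\|_{\mathcal V}^2-\lambda'\|w\|_{\mathcal H}^2$ for some $\lambda,\lambda'>0$. For $w_0\in\mathcal H$ and $S\in L^2(0,T;\mathcal V')$, the problem $w'+Bw=S$, $w(0)=w_0$, has a unique solution in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$. Every function in this class belongs to $\cC([0,T];\mathcal H)$ and satisfies $\frac d{dt}\|w\|_{\mathcal H}^2=2\lal w',w\ral$.
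\end{lemma}

\section{The linearized problem}\label{sec_lin}

In this section we study
\begin{equation}\label{eq_lin}
\pa_tf+\cT f=A^*\cdot g,\qquad f|_{t=0}=f_0,\qquad\text{where }\bP_0g=0.
\end{equation}
Let $X$ be the Banach space of all $f\in\cC([0,\infty);H)$ for which
\[
\|f\|_X^2:=\sup_{t\ge0}\|f(t)\|_H^2+\int_0^\infty\big(\|\nabla_x(a,b)\|_{H^{s-1}}^2+\|\bQ f\|_V^2\big)\,dt<\infty.
\]

\begin{proposition}\label{prop_lin}
Let $f_0\in H$ and $g\in L^2(0,\infty;H^d)$ with $\bP_0g=0$. Then \eqref{eq_lin} has a distributional solution $f\in X$, which is unique in $\cC([0,T];H)$ for each $T>0$. It satisfies
\begin{equation}\label{lin_X}
\|f\|_X\le C_0\big(\|f_0\|_H+\|g\|_{L^2(0,\infty;H)}\big)
\end{equation}
with $C_0=C_0(d,s)$, and
\begin{equation}\label{lin_Z}
\|f(t)\|_H^2\le CN(t),\qquad N(t):=(1+t)^{-d/2}\|f_0\|_Z^2+\int_0^t(1+t-\tau)^{-d/2}\|g(\tau)\|_Z^2\,d\tau.
\end{equation}
\end{proposition}

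We first assume that $f_0=J_Rf_0$ and $g=J_Rg$. By Lemma \ref{lem_gar}, Lemma \ref{lem_lions} applies with $\mathcal V=V_R$ and $\mathcal H=H_R$, and gives a global solution $f$. It solves \eqref{eq_lin} in distributions, as one sees by testing with $J_R\Lambda^{-1}\psi$, where $\psi$ is a Schwartz function and $\Lambda=\sum_{|\alpha|\le s}(-1)^{|\alpha|}\pa^{2\alpha}$. The same two lemmas show that any $w$ in Lions' class with $\pa_tw+\cT w=A^*\cdot g+r$ and $r\in L^2(0,T;H_R)$ obeys
\begin{equation}\label{reg}
\frac d{dt}\|w\|_H^2+\frac18\|w\|_V^2\le C\big(\|w\|_{H_0}^2+\|g\|_H^2+\|r\|_H^2\big).
\end{equation}
It remains to control the norm in $H_0$, which involves no velocity derivatives.

\subsection{Hypocoercivity}
By Fubini's theorem, for almost every $\xi$ the function $\phi(t):=\wh f(\xi,\cdot,t)$ is locally square integrable in time for the norm $|\cdot|_\mu$, and
\begin{equation}\label{eq_mode}
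\pa_t\phi+\mi(v\cdot\xi)\phi+\cL\phi=A^*\cdot\wh g.
\end{equation}
Thus $\pa_t\phi$ is locally square integrable for the dual norm, and the chain rule of Lemma \ref{lem_lions} applies to $\phi$. Set $\rho(\xi):=|\xi|^2/\lal\xi\ral^2$.

\begin{lemma}\label{lem_hypo}
There is a Hermitian form $E_\xi$ on $L^2_v$ with $\frac12|\phi|_2^2\le E_\xi(\phi)\le2|\phi|_2^2$ such that, along \eqref{eq_mode},
\begin{equation}\label{hypo}
\frac d{dt}E_\xi(\phi)+|\bQ\phi|_2^2+c\rho(\xi)E_\xi(\phi)\le2|\wh g|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{micro}, $\lal A^*\cdot\wh g,\phi\ral=\lal\wh g,A\bQ\phi\ral$. Hence \eqref{coer} and Young's inequality give
\begin{equation}\label{basic}
\frac d{dt}|\phi|_2^2+2|\bQ\phi|_2^2\le|\wh g|_2^2.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\{p(v)\sqrt M:\deg p\le2\}$, and define
\[
K:=-\mi\,\Pi(\xi\cdot\nabla_v)\Pi,\qquad q(\phi):=2\re\lal K\phi,\mi(v\cdot\xi)\phi\ral.
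\]
The operator $K$ is self-adjoint, has norm at most $C|\xi|$, and takes values in a fixed finite-dimensional space of Schwartz functions. So $q$ is a Hermitian form on $L^2_v$ of norm at most $C|\xi|^2$. Moving $A^*$ and $\cL=\cL\bQ$ onto $K\phi$, we get from \eqref{eq_mode}
\[
\frac d{dt}\lal K\phi,\phi\ral=2\re\lal K\phi,\pa_t\phi\ral\le-q(\phi)+C|\xi||\phi|_2\big(|\bQ\phi|_2+|\wh g|_2\big).
\]
If $\psi=\bP\psi$, then $\psi$ and $\xi\cdot\nabla_v\psi$ both lie in the range of $\Pi$. Therefore $K\psi=-\mi\xi\cdot\nabla_v\psi$, and
\[
q(\psi)=-\int_{\R^d}(v\cdot\xi)\,\xi\cdot\nabla_v|\psi|^2\,dv=|\xi|^2|\psi|_2^2.
\]
Taking $\psi=\bP\phi$, we find $q(\phi)\ge|\xi|^2|\phi|_2^2-C|\xi|^2|\phi|_2|\bQ\phi|_2$. By Young's inequality,
\begin{equation}\label{cross}
\frac d{dt}\lal K\phi,\phi\ral+\frac12|\xi|^2|\phi|_2^2\le C\lal\xi\ral^2|\bQ\phi|_2^2+C|\wh g|_2^2.
\end{equation}
Now set $E_\xi(\phi):=|\phi|_2^2+\kappa\lal\xi\ral^{-2}\lal K\phi,\phi\ral$ with $\kappa=\kappa(d)>0$ small, and combine \eqref{basic} with \eqref{cross}.
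\end{proof}

\subsection{Proof of Proposition \ref{prop_lin}}\

\noindent$\diamond$ \emph{Proof of \eqref{lin_X}.}
Multiplying \eqref{hypo} by $\lal\xi\ral^{2s}$ and integrating in $\xi$ and $t$, we obtain
\begin{equation}\label{est_0}
\sup_{t\ge0}\|f\|_{H_0}^2+\int_0^\infty D\,dt\le C\Big(\|f_0\|_H^2+\int_0^\infty\|g\|_H^2\,dt\Big),
\end{equation}
where
\[
D:=\int_{\R^d}\lal\xi\ral^{2s}\big(|\bQ\wh f|_2^2+\rho|\wh f|_2^2\big)\,d\xi.
\]
The only part of $f$ which $D$ fails to control in $H_0$ is $J_1\bP f$. We remove it and set $w:=f-J_1\bP f$. By \eqref{coer} and \eqref{micro}, $\pa_t\bP f=-\bP(v\cdot\nabla_xf)$. Hence $w$ is in Lions' class and
\[
\pa_tw+\cT w=A^*\cdot g+r,\qquad r:=[\bP,v\cdot\nabla_x]J_1f.
\]
The function $r$ is a finite sum of fixed Schwartz functions of $v$ multiplied by Gaussian moments of $\nabla_xJ_1f$, so $\|r\|_H\le C\|\nabla_xJ_1f\|_{L^2}$. Since $\rho\ge\frac12\min\{1,|\xi|^2\}$, it follows that
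\[
\|w\|_{H_0}^2+\|r\|_H^2+\|\nabla_x(a,b)\|_{H^{s-1}}^2\le CD.
\]
Thus \eqref{reg} bounds $\sup_t\|w\|_H^2+\int_0^\infty\|w\|_V^2\,dt$ by the right-hand side of \eqref{est_0}. Finally,
\[
\|f\|_H\le\|w\|_H+C\|f\|_{H_0},\qquad\|\bQ f\|_V=\|\bQ w\|_V\le C\|w\|_V,
\]
and \eqref{lin_X} follows.

\smallskip
\noindent$\diamond$ \emph{Proof of \eqref{lin_Z}.}
For any $\psi$, splitting the integral at $|\xi|=1$ gives
\[
\int_{\R^d}\lal\xi\ral^{2s}e^{-c\rho t}|\wh\psi|_2^2\,d\xi\le C\|\psi\|_Z^2\Big(\int_{|\xi|\le1}e^{-c|\xi|^2t/2}\,d\xi+e^{-ct/2}\Big)\le C(1+t)^{-d/2}\|\psi\|_Z^2.
\]
Gronwall's inequality in \eqref{hypo} therefore yields $\|f(t)\|_{H_0}^2\le CN(t)$. Next, \eqref{reg} with $w=f$ and $r=0$ gives
\[
\|f(t)\|_H^2\le e^{-t/8}\|f_0\|_H^2+C\int_0^te^{-(t-\tau)/8}\big(N(\tau)+\|g(\tau)\|_H^2\big)\,d\tau.
\]
This is at most $CN(t)$, because $N(\tau)\le(1+t-\tau)^{d/2}N(t)$ for $\tau\le t$.

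\smallskip
\noindent$\diamond$ \emph{General data.}
By \eqref{lin_X} applied to differences, the solutions with data $(J_Rf_0,J_Rg)$ converge in $X$ as $R\to\infty$. The limit solves \eqref{eq_lin}. It satisfies both estimates, since $J_R$ does not increase the norms of $H$ and $Z$.

\smallskip
\noindent$\diamond$ \emph{Uniqueness.}
Let $f\in\cC([0,T];H)$ solve \eqref{eq_lin} with $f_0=0$ and $g=0$. Let $\chi_n(v)=\chi(v/n)$, where $\chi\in\cC_c^\infty$, $0\le\chi\le1$, and $\chi(0)=1$. Since $s\ge2$, we have $\chi_nf\in\cC^1([0,T];L^2)$. Testing with $\chi_n^2f$ and discarding nonpositive terms, we get
\[
\frac12\frac d{dt}\|\chi_nf\|_{L^2}^2\le\|f\nabla_v\chi_n\|_{L^2}^2+\Big(\frac d2+1\Big)\|f\|_{L^2}^2\le C\|f\|_{L^2}^2.
\]
We integrate in time and let $n\to\infty$. Gronwall's inequality gives $f=0$. \qed

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Existence and uniqueness}
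For $\|f\|_X\le\epsilon_1$, let $\Phi(f)$ be the solution of \eqref{eq_lin} with $g=G(f)$. Each product in \eqref{G_lip} has one factor in $L^2_t$ and the other in $L^\infty_t$. Hence
\[
\|G(f)-G(\tilde f)\|_{L^2(0,\infty;H)}\le C_1\big(\|f\|_X+\|\tilde f\|_X\big)\|f-\tilde f\|_X.
\]
Set $\delta:=2C_0\|f_0\|_H$, and choose $\epsilon_0$ so small that $\delta\le\min\{\epsilon_1/2,1/(4C_0C_1)\}$. On the closed ball of radius $\delta$ in $X$, the estimate \eqref{lin_X} gives
\[
\|\Phi(f)\|_X\le\frac\delta2+C_0C_1\delta^2\le\delta,\qquad\|\Phi(f)-\Phi(\tilde f)\|_X\le\frac12\|f-\tilde f\|_X.
\]
So $\Phi$ has a fixed point $f$. It is a global solution of \eqref{eq_new}, hence of \eqref{eq_f}, and the bound $\|f\|_X\le2C_0\|f_0\|_H$ is \eqref{main_energy}.

Let $\tilde f$ be any solution on $[0,T]$ with the same datum, and let $[0,t_0]$ be the largest interval on which $\tilde f=f$. If $t_0<T$, then by continuity $\|\tilde f\|_H\le\epsilon_1$ on $I=[t_0,t_0+h]$ for all small $h>0$. Proposition \ref{prop_lin}, started at $t_0$, and \eqref{G_lip} give
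\[
\sup_I\|f-\tilde f\|_H\le Ch^{1/2}\sup_I\|f-\tilde f\|_H.
\]
Thus $f=\tilde f$ on $I$ for small $h$, a contradiction. This proves uniqueness.

To see that $F=M+\sqrt Mf\ge0$, let $F_-:=\max\{-F,0\}$. On $\{F<0\}$ both $M$ and $F_-$ are at most $\sqrt M|f|$, so $F_-$ and its first derivatives lie in $L^2$ with any polynomial weight in $v$. Since $s\ge2$ and $u_F$ is bounded and continuous in time with values in $L^2_x$, equation \eqref{eq_F} shows that $F-M\in\cC^1([0,\infty);L^2)$. Multiplying \eqref{eq_F} by $-F_-$ and integrating, we find
\[
\frac12\frac d{dt}\|F_-\|_{L^2}^2+\|\nabla_vF_-\|_{L^2}^2=\frac d2\|F_-\|_{L^2}^2.
\]
As $F_-=0$ initially, $F_-=0$ for all time. Smoothness for $t>0$ is shown in Appendix \ref{app}.

\subsection{Large-time behavior}
Suppose $f_0\in L^2_v(L^1_x)$. The quantity
\[
\mathcal E(t):=\sup_{0\le\tau\le t}(1+\tau)^{d/2}\|f(\tau)\|_H^2
\]
is finite for each $t$. By \eqref{G_Z} and \eqref{main_energy}, for $\tau\le t$,
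\[
\|G(f(\tau))\|_Z^2\le C\epsilon_0^2(1+\tau)^{-d/2}\mathcal E(t).
\]
Since $d/2>1$, splitting the integral at $t/2$ gives
\[
\int_0^t(1+t-\tau)^{-d/2}(1+\tau)^{-d/2}\,d\tau\le C(1+t)^{-d/2}.
\]
Therefore \eqref{lin_Z} implies
\[
\mathcal E(t)\le C\|f_0\|_Z^2+C\epsilon_0^2\,\mathcal E(t).
\]
After decreasing $\epsilon_0$, in a way that depends only on $d$ and $s$, we absorb the last term and obtain \eqref{main_decay}. \qed

\appendix

\section{Smoothness for positive times}\label{app}

We use Kolmogorov's explicit formula \cite{Kol} for $\mathcal K:=\pa_t+v\cdot\nabla_x-\Delta_v$. The function $W:=F-M=\sqrt Mf$ solves
\begin{equation}\label{eq_W}
\mathcal KW=\nabla_v\cdot Y,\qquad Y:=(v-u_F)W-u_FM.
\end{equation}
For real $r\ge s$, let $\mathcal B_r$ be the set of functions whose product with every polynomial in $v$ lies in $L^\infty_{\rm loc}((0,\infty);H^r(\R^{2d}))$. We know that $W\in\mathcal B_s$. We claim that $W\in\mathcal B_r$ implies $W\in\mathcal B_{r+1/4}$.

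If $W\in\mathcal B_r$, then $a$ and $b$ are locally bounded in time with values in $H^r(\R^d)$. So is $u_F$, because $|a|\le1/2$, $H^r(\R^d)$ is an algebra, and composition with a smooth function vanishing at $0$ maps bounded subsets of $H^r\cap L^\infty$ to bounded subsets \cite[Theorem 2.87]{BCD}. The proof of \eqref{prod} is valid with $r$ in place of $s$, so $Y\in\mathcal B_r$.

Let $U:=\theta(t)p(v)W$, where $\theta\in\cC_c^\infty(0,T)$ and $p$ is a polynomial. Then $\mathcal KU=Y_0+\nabla_v\cdot Y_1$, where
\[
Y_0=\theta'pW+\theta(W\Delta_vp-Y\cdot\nabla_vp),\qquad Y_1=\theta(pY-2W\nabla_vp)
\]
belong to $L^\infty(0,T;H^r)$. Integrating along characteristics in Fourier variables gives
\[
\mathcal FU(\xi,\eta,t)=\int_0^te^{-\int_0^\tau|\eta+\sigma\xi|^2d\sigma}\big(\mathcal FY_0+\mi(\eta+\tau\xi)\cdot\mathcal FY_1\big)(\xi,\eta+\tau\xi,t-\tau)\,d\tau.
\]
Since $\int_0^\tau|\eta+\sigma\xi|^2d\sigma\ge c(\tau|\eta|^2+\tau^3|\xi|^2)$, we have for $0<\tau\le T$
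\[
(1+|\xi|+|\eta|)^{1/4}(1+|\eta+\tau\xi|)\,e^{-\int_0^\tau|\eta+\sigma\xi|^2d\sigma}\le C_T\,\tau^{-3/8}\tau^{-1/2},
\]
which is integrable in $\tau$. The shear $\eta\mapsto\eta+\tau\xi$ preserves Lebesgue measure and changes the weight $1+|\xi|+|\eta|$ by a bounded factor. Minkowski's inequality gives $U\in L^\infty(0,T;H^{r+1/4})$, which proves the claim.

Hence $W\in\mathcal B_r$ for all $r$. Differentiating \eqref{eq_W} in time shows inductively that the same is true of every $\pa_t^kW$. By Sobolev embedding, $F$ and $f$ are $\cC^\infty$ for $t>0$.

\end{document}
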